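\documentclass[11pt]{llncs}

\usepackage{fullpage}
\usepackage{amsmath}

\newcommand{\BWT}{\ensuremath{\mathit{BWT}}}
\newcommand{\occ}{\ensuremath{\mathit{occ}}}
\newcommand{\lab}{\ensuremath{\mathit{lab}}}
\newcommand{\per}{\ensuremath{\mathit{per}}}

\begin{document}

\title{Tight Bounds on BWT Runs under Text Reversal, Alphabet Reordering, and Editing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
The number $r$ of runs in the Burrows-Wheeler Transform (BWT) of a text
determines the size of the most widely used indexes for repetitive
collections. It is also a fragile measure. It changes when the text is
reversed, when the alphabet is ordered differently, and when one symbol is
edited. For a text of length $n$, each of these operations is known to
multiply $r$ by $\Omega(\log n)$ in the worst case, whereas the best upper
bound, due to Kempa and Kociumaka, is $O(\log^2 n)$. In this paper we close the
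gap, showing that the factor is $\Theta(\log n)$ in all three cases. More
precisely, on an alphabet of size $\sigma$ the new number of runs is
$O(r\log(\sigma n/r))$. The same holds after any constant number of
cut-and-paste operations. For reversal and reordering over unrestricted
alphabets, the worst case is $\Theta(\min(n,r\log n))$ throughout the range of
$r$. Behind these results is a new bound, $r=O(\chi\log n)$, where $\chi$ is the
size of the smallest suffixient set of the text. It follows that
bidirectional $r$-indexes need only $O(r\log n)$ words, and that every alphabet
ordering is an $O(\log n)$-approximation to the one that minimizes the runs.
\end{abstract}

\section{Introduction}

Pangenomes, versioned documents and software histories are too large to index
in plain form, but they consist mostly of repeated material. The
Burrows-Wheeler Transform \cite{BW94} turns this repetitiveness into long runs
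of equal symbols. Gagie, Navarro and Prezza \cite{GNP17} showed that, if a text
$T[1..n]$ has $r$ such runs, then $O(r)$ words suffice to count and locate the
occurrences of any pattern efficiently. Their structure, the {\em $r$-index},
has made $r$ one of the central measures of repetitiveness.

The value of $r$, however, depends on choices that have nothing to do with how
repetitive $T$ is. One is the reading direction. Indexes that extend a pattern
to both sides store the transforms of $T$ and of its reverse $T^R$, so their
size is governed by $r(T)+r(T^R)$ \cite{BCGPR15,ANS22}. Another is the order of
the alphabet, which is NP-hard to optimize \cite{BGT20}. Finally, texts change
over time, and a small change can create many runs. One would like to know how
much $r$ can vary in each case.

The first general answer came from Kempa and Kociumaka \cite{KK20}. They proved
that $r=O(\delta\log\delta\,\max(1,\log\frac{n}{\delta\log\delta}))$, where
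$\delta=O(r)$ is the maximum over $\ell$ of the number of distinct substrings of
length $\ell$ divided by $\ell$. Since $\delta$ does not depend on the reading
direction, $r(T^R)=O(r\log^2 n)$. The same route gives a factor $O(\log^2 n)$
for alphabet reordering \cite{BGT20} and $O(\log r\log n)$ for an edit
\cite{AFI23}. It cannot give more, because the bound is tight in terms of
$\delta$ and $n$ \cite{KK20}.

On the other side, Giuliani et al.\ used variants of the Fibonacci words to
show that $r$ can grow by a factor $\Omega(\log n)$ under reversal
\cite{GILPST21} and under one edit \cite{GILRSU23}. Bannai et al.\
\cite{BFGINPU26} recently showed that reversal can add $\Theta(n)$ runs. Shibata
and Fujie \cite{SF26} settled the analogous questions for the Lempel-Ziv parse,
where reversal, rotation and substring deletion cost a factor $\Theta(\log n)$.
For the reversal of the $\BWT$, they record the bounds $\Omega(\log n)$ and
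$O(\log^2 n)$.

A related measure is the size $\chi$ of the smallest {\em suffixient set} of $T$,
introduced by Depuydt et al.\ \cite{DGLMP23}. It does not depend on the order of
the alphabet, and it is at most twice the number of runs of either $T$ or $T^R$
\cite{DGLMP23,NRU25}. Conversely, $r=O(\chi\log^2 n)$ follows from
$\delta\le\chi$. Table~\ref{tab:related} collects these results.

\begin{table}[t]
\begin{center}
\begin{tabular}{l|c|c}
Runs of & Previous upper bound & {\bf This paper} \\
\hline
$T$ reversed & ~~$O(r\log^2 n)$ \cite{KK20}~~
  & ~~$O(r\log(\sigma n/r))$ (Thm.~\ref{thm:reverse}) \\
$T$ under another alphabet order~~ & $O(r\log^2 n)$ \cite{KK20,BGT20}
  & ~~$O(r\log(\sigma n/r))$ (Thm.~\ref{thm:reverse}) \\
$T$ after one edit & ~~$O(r\log r\log n)$ \cite{KK20,AFI23}~~
  & ~~$O(r\log(\sigma n/r))$ (Thm.~\ref{thm:edit}) \\
$T$, in terms of $\chi$ & $O(\chi\log^2 n)$ \cite{KK20}
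  & ~~$O(\chi\log(4\sigma n/\chi))$ (Thm.~\ref{thm:chi}) \\
\end{tabular}
\end{center}
\caption{Previous and new upper bounds, for a text $T$ of length $n$ with
$\sigma$ distinct symbols, $r$ runs, and smallest suffixient set of size
$\chi$. The previous bounds are given in simplified form; all their overhead
factors are $\Theta(\log^2 n)$ when $r$ and $\chi$ are, say, $\Theta(\sqrt n)$.
The new factors are $O(\log n)$, and a factor $\Omega(\log n)$ is necessary in
each row.}
\label{tab:related}
\end{table}

In short, the worst-case growth of $r$ under each operation has been known only
to lie between $\log n$ and $\log^2 n$. We show that the lower bounds are the
right ones. Our contributions are the following.

\begin{enumerate}
\item We prove that $r=O(\chi\log(4\sigma n/\chi))$, which is $O(\chi\log n)$,
whatever the order of the alphabet.
\item We deduce that reversing the text or reordering the alphabet leaves
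$O(r\log(\sigma n/r))$ runs.
\item We prove the same bound for any text assembled from $O(1)$ substrings of
$T$ and $O(1)$ new symbols. This covers edits, rotations, and the deletion,
duplication or displacement of a block.
\item We extend the known lower bounds for reversal to all values of $r$, so
that the worst case is $\Theta(\min(n,r\log n))$. The same holds for reordering.
\end{enumerate}

Our starting point is the observation on which the $r$-index rests
\cite[Sec.~3]{GNP17}: if a $\BWT$ range contains a symbol $c$ and some other
symbol, then it contains the end of a run of $c$. Gagie et al.\ use it to keep a
toehold in the suffix array during a search. We use it to count. It implies
that all the substrings with two different left contexts lie on $O(r)$ paths of
the suffix trie. The same is true on the other side, for the trie of the
reversed text. These facts, in the form $\chi=O(r)$, are known
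\cite{DGLMP23,NRU25}.

For Contribution 1, we label each trie node with a guess of the symbol that
precedes it, and bound the runs by the number of edges where the guess changes.
This number is a parsimony score in the sense of Fitch \cite{Fit71}. We show that
each change can be charged to a constant-factor drop in the number of
occurrences along one of $O(\chi)$ paths, in one trie or the other. Charging to
such drops is the heavy-path technique \cite{ST83}, which was applied to $\BWT$
runs by K\"arkk\"ainen et al.\ \cite{KMP09} and by Kempa and Kociumaka
\cite{KK20}. The latter pay one logarithm for each of $\log n$ length scales.
Our paths span all the scales, so each pays one logarithm in total.
Contribution 2 is then immediate. Contribution 3 needs a separate argument,
because we only have a bound on $\chi$ for the text before the change. We keep
the labels of $T$ and show that each place where they change is responsible for
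$O(1)$ new runs. Contribution 4 combines the Fibonacci words with a bit-reversal
construction.

\section{Basic Concepts} \label{sec:basics}

Logarithms are in base 2 unless stated otherwise. We write $\varepsilon$ for the
empty string and $W^R$ for the reverse of $W$. A {\em text} is a string
$T[1..n]$ with $\sigma\ge2$ distinct symbols that is not a power of a shorter
string. We read texts cyclically, taking indices modulo $n$, and we call $T_i$
the infinite string $T[i]T[i+1]T[i+2]\cdots$. The strings $T_1,\ldots,T_n$ are
all different.

A finite string $W$ {\em occurs at} $i$ if it is a prefix of $T_i$. We call
$\occ(W)$ the number of such $i\in[1..n]$, and $W$ is a {\em factor} if
$\occ(W)>0$. Thus $\occ(\varepsilon)=n$ and
$\occ(W)=\sum_a\occ(Wa)=\sum_c\occ(cW)$, where $a$ and $c$ range over the
symbols. If $V$ is a substring of $W$, then $\occ(W)\le\occ(V)$. The {\em trie}
of $T$ has the factors as nodes, with an edge from $W$ to each factor $Wa$.

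\subsection{Burrows-Wheeler Transform}

Sort $T_1,\ldots,T_n$ lexicographically, and call them {\em rows}. The
Burrows-Wheeler Transform $\BWT[1..n]$ lists, for each row $T_i$ in this order,
the preceding symbol $T[i-1]$. We call $r=r(T)$ its number of {\em runs}, that
is, of maximal substrings of equal symbols. Rotating $T$ does not change $r$.

If $T=S\$$, where $\$$ is the smallest symbol and does not appear in $S$, then
sorting the rows is the same as sorting the suffixes. Further, $T^R$ is a
rotation of $S^R\$$. Our upper bounds therefore apply to the transform both
with and without a terminator.

The rows that start with a factor $W$ are consecutive, and form the {\em range}
of $W$. Our upper bounds use no other property of the order. We call
{\em admissible} any order of the rows with this property. Examples are the
lexicographic orders given by the different orderings of the alphabet, and the
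order of the alternating $\BWT$ \cite{GMRRS20}.

\subsection{Special Factors and Suffixient Sets}

A factor $W$ is {\em left-special} if $cW$ and $dW$ are factors for two symbols
$c\ne d$. It is {\em right-special} if $Wa$ and $Wb$ are factors for two symbols
$a\ne b$. Prefixes of left-special factors are left-special, and suffixes of
right-special factors are right-special. The empty string is both. Special
factors occur at least twice, so there are finitely many. A left-special factor
$W$ is {\em maximal} if no $Wa$ is left-special.

A {\em right extension} is a factor $Wa$ where $W$ is right-special. It is
{\em supermaximal} if it is not a proper suffix of another right extension.
Equivalently, there is no symbol $c$ such that $cWa$ is a factor and $cW$ is
right-special. Every right extension is a suffix of a supermaximal one. We call
$\chi=\chi(T)$ the number of supermaximal right extensions. For texts with a
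terminator, this is the size of the smallest suffixient set
\cite{DGLMP23,NRU25}.

\subsection{Periods}

An integer $q\ge1$ is a {\em period} of $Y$ if $Y[i]=Y[i+q]$ for all
$1\le i\le|Y|-q$, and $\per(Y)$ is the smallest one. By the theorem of Fine and
Wilf \cite{FW65}, if $q$ and $d$ are periods of $Y$ and $q+d\le|Y|$, then so is
$\gcd(q,d)$. We need the following standard consequence.

\begin{lemma} \label{lem:period}
If $Y$ occurs at least three times in a (non-cyclic) string of length less than
$2|Y|$, then its occurrences form an arithmetic progression with difference
$q=\per(Y)$. In particular, all of them but the first are preceded by the symbol
$Y[q]$.
\end{lemma}
\begin{proof}
Let $j$ and $j+d$ be consecutive occurrences, and let $d'$ be the distance
between another pair of consecutive occurrences. Both $d$ and $d'$ are periods
of $Y$, and $d+d'<|Y|$. Hence $q+d<|Y|$, and so $q$ divides $d$. The occurrences
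at $j$ and $j+d$ overlap in more than $q$ symbols, so their union has period
$q$. Then $Y$ also occurs at $j+q$, and $d=q$.
\qed
\end{proof}

\section{Covering the Special Factors} \label{sec:cover}

In this section we show that the special factors of $T$ lie on few paths.
Lemma~\ref{lem:toehold} bounds $\chi$ by the runs, in both reading directions.
It is known \cite{DGLMP23,NRU25}; we include a proof because we need it for
cyclic texts and admissible orders. Lemma~\ref{lem:leaves} then shows that
$\chi$, which is defined on right-special factors, also controls the
left-special ones.

\begin{lemma} \label{lem:toehold}
If the $\BWT$ of $T$ has $r$ runs under some admissible order, then
$\chi(T^R)\le2r$ and $\chi(T)\le2r$.
\end{lemma}
\begin{proof}
The right extensions of $T^R$ are the reverses of the factors $cW$ of $T$ with
$W$ left-special. For such a factor, the range of $W$ in $\BWT$ contains $c$ and
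another symbol. It thus contains a position $j$ that is the first or last of a
run of $c$. This is the toehold of Gagie et al.\ \cite{GNP17}. If $cW$ and
$c'W'$ are given the same $j$, then $c=c'$ and both $W$ and $W'$ are prefixes of
row $j$. So one of $cW$ and $c'W'$ is a prefix of the other. The supermaximal
extensions of $T^R$ are therefore given distinct positions, and there are at
most $2r$ such positions.

Now let $Wa$ be a supermaximal right extension of $T$. The range of $Wa$ is
strictly contained in that of $W$. Hence there are two adjacent rows that start
with $Wa$ and $Wb$, for some $b\ne a$. If both had the same $\BWT$ symbol $c$,
then $cW$ would be right-special and $cWa$ would be a factor, contradicting
supermaximality. So the two rows lie on opposite sides of a run border. This
border determines $W$, as the longest common prefix of the two rows, and leaves
two choices for $a$.
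\qed
\end{proof}

\begin{lemma} \label{lem:leaves}
There are fewer than $\chi$ maximal left-special factors.
\end{lemma}
\begin{proof}
Build a tree on the right-special factors, rooted at $\varepsilon$, where the
parent of $cW$ is $W$. For each supermaximal extension $Wa$, add a new leaf
$\langle W,a\rangle$ as a child of $W$. If a right-special $W$ has no
right-special child, then all its extensions $Wa$ are supermaximal. Thus the
leaves of the tree are exactly the $\chi$ added ones, and fewer than $\chi$ nodes
have two or more children.

Let $W$ be a maximal left-special factor, and let $cWa$ and $dWb$ be factors with
$c\ne d$. By maximality, $Wa$ is preceded only by $c$, and $Wb$ only by $d$. So
$a\ne b$, and $W$ is a node of the tree. If $cW$ is right-special, then it is a
child of $W$. Otherwise $Wa$ is supermaximal, and $\langle W,a\rangle$ is a child
of $W$. In the same way, $dW$ or $\langle W,b\rangle$ is a child of $W$. Hence
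$W$ has at least two children.
\qed
\end{proof}

\section{Bounding the Runs} \label{sec:runs}

In this section we prove that the number of runs is $O(\Lambda)$, where
$$\Lambda ~=~ \Lambda(T) ~=~ \chi\log(4\sigma n/\chi).$$
The function $x\log(4\sigma n/x)$ is increasing for $1\le x\le2n$, and
$1\le\chi\le2r\le2n$. Therefore $\Lambda\ge\chi$, $\Lambda\ge\log n$, and
$\Lambda=O(r\log(\sigma n/r))$.

We first reduce the problem, in Lemma~\ref{lem:labeling}, to labeling the trie
with few changes. We then define a labeling that changes at two kinds of edges,
and count them in Lemmas~\ref{lem:heads} and \ref{lem:exits}.
Theorem~\ref{thm:chi} states the resulting bound, and Section~\ref{sec:reverse}
applies it to reversal and reordering.

\subsection{Labeling the Trie}

\begin{definition}
A {\em labeling} of $T$ assigns a symbol to each factor so that, for every $i$,
all the sufficiently long prefixes of $T_i$ receive $T[i-1]$. Its {\em cost} is
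the number of trie edges whose endpoints have different labels.
\end{definition}

\begin{lemma} \label{lem:labeling}
If $T$ has a labeling of cost $C$, then its $\BWT$ has at most $2C+1$ runs under
every admissible order.
\end{lemma}
\begin{proof}
Take two adjacent rows with different $\BWT$ symbols. Long enough prefixes of
these rows have different labels, so the label changes at some edge $(W,Wa)$ of
the trie path that joins them. Exactly one of the two rows is in the range of
$Wa$. Since that range is an interval, each edge is used by at most two pairs of
adjacent rows.
\qed
\end{proof}

A factor that is not left-special has only one preceding symbol, which is its
natural label. For the other factors we use the most frequent preceding symbol,
but we revise this choice only when the number of occurrences has dropped
enough.

\begin{definition} \label{def:lab}
The {\em level} of a factor $W$ is $\lfloor\log_{3/2}\occ(W)\rfloor$. A
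{\em head} is a left-special factor that is empty or has a lower level than its
parent in the trie. The {\em head of} a left-special factor is its longest prefix
that is a head.

For each head $H$, we choose a symbol $c$ that maximizes $\occ(cH)$, and set
$\lab(W)=c$ for all the left-special $W$ with head $H$. If $W$ is not
left-special, $\lab(W)$ is the only symbol $c$ such that $cW$ is a factor.
\end{definition}

This is a labeling, since long factors are not left-special. A left-special
factor $W$ has the same level as its head $H$. Also, a symbol other than
$\lab(H)$ precedes at most half of the occurrences of $H$. That is,
\begin{equation} \label{eq:head}
\occ(W)>\tfrac23\,\occ(H), \qquad\text{and}\qquad
\occ(cH)\le\tfrac12\,\occ(H) ~\text{ for all } c\ne\lab(H).
\end{equation}

\begin{lemma} \label{lem:light}
For every factor $W$ and every symbol $c\ne\lab(W)$, it holds that
$\occ(cW)<\frac34\,\occ(W)$.
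\end{lemma}
\begin{proof}
If $W$ is not left-special, then $\occ(cW)=0$. Otherwise, let $H$ be its head. By
(\ref{eq:head}), $\occ(cW)\le\occ(cH)\le\frac12\occ(H)<\frac34\occ(W)$.
\qed
\end{proof}

Suppose that the label changes at an edge $(W,Wa)$. Then $W$ is left-special,
since otherwise $W$ and $Wa$ would have the same unique preceding symbol. If $Wa$
is also left-special, then it is a head. If it is not, we call the edge an
{\em exit}. The cost of $\lab$ is thus at most the number of heads plus the
number of exits.

\subsection{Counting Heads and Exits}

\begin{lemma} \label{lem:heads}
There are $O(\Lambda)$ heads.
\end{lemma}
\begin{proof}
If a head is a proper prefix of another, then it has a higher level. So no head
of level $\ell$ is a prefix of another head of level $\ell$. These heads then
extend to distinct maximal left-special factors, and by Lemma~\ref{lem:leaves}
there are fewer than $\chi$ of them. They also occur at disjoint sets of
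positions, so there are at most $n/(3/2)^\ell$ of them. We use the first bound
for the levels $\ell\le\log_{3/2}(n/\chi)$, which gives $O(\Lambda)$. We use the
second for the higher levels, which gives a geometric sum of value $O(\chi)$.
\qed
\end{proof}

Exits can be numerous along a single path of the trie, even while the number of
occurrences hardly changes. We count them by extending the factors to the left
instead.

\begin{lemma} \label{lem:exits}
There are $O(\Lambda)$ exits.
\end{lemma}
\begin{proof}
Call a factor $cW$ {\em light} if $\occ(cW)<\frac34\occ(W)$. If a light factor
$V$ is a proper suffix of a light factor $V'=c'W'$, then $V$ is a suffix of $W'$,
and thus
\begin{equation} \label{eq:chain}
\occ(V') ~<~ \tfrac34\,\occ(W') ~\le~ \tfrac34\,\occ(V).
\end{equation}

Let $(W,Wa)$ be an exit, and let $c=\lab(Wa)$ be the only symbol that precedes
$Wa$. Since $c\ne\lab(W)$, the factor $cW$ is light by Lemma~\ref{lem:light}.
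Since $W$ is left-special, one of its occurrences is not preceded by $c$, and
hence is not followed by $a$. So $W$ is right-special, and $Wa$ is a suffix of a
supermaximal extension $Xa$. Either $X=W$, or $X$ ends with $cW$. Let
$t=\sigma n/\chi\ge1$. We distinguish three cases.

(i) $X=W$. There are at most $\chi$ such exits.

(ii) $X$ ends with $cW$ and $\occ(cW)\le t$. We charge the exit to $Xa$. The
exits charged to one $Xa$ correspond to distinct light suffixes $cW$ of $X$, each
with between $1$ and $t$ occurrences. By (\ref{eq:chain}), there are at most
$1+\log_{4/3}t$ of them. The total is $O(\Lambda)$.

(iii) $X$ ends with $cW$ and $\occ(cW)>t$. Group the light factors $V$ by the
value $\ell=\lfloor\log_{4/3}\occ(V)\rfloor$. By (\ref{eq:chain}), no member of a
group is a suffix of another, so their occurrences end at disjoint sets of
positions. Group $\ell$ thus has at most $n/(4/3)^\ell$ members. Summing over
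$\ell\ge\lfloor\log_{4/3}t\rfloor$, only $O(n/t)=O(\chi/\sigma)$ light factors
have more than $t$ occurrences. Each one, $cW$, corresponds to at most $\sigma$
exits $(W,Wa)$. The total is $O(\chi)$.
\qed
\end{proof}

Lemmas~\ref{lem:labeling}, \ref{lem:heads} and \ref{lem:exits} together give the
main result of this section.

\begin{theorem} \label{thm:chi}
Let a text $T[1..n]$ have $\sigma$ distinct symbols and $\chi$ supermaximal right
extensions. Then, under every admissible order, its $\BWT$ has
$O(\chi\log(4\sigma n/\chi))=O(\chi\log n)$ runs.
\end{theorem}

\subsection{Reversing the Text and Reordering the Alphabet} \label{sec:reverse}

By Lemma~\ref{lem:toehold}, the runs of $T$ under one order bound both $\chi(T)$
and $\chi(T^R)$. Hence both $\Lambda(T)$ and $\Lambda(T^R)$ are
$O(r\log(\sigma n/r))$. Applying Theorem~\ref{thm:chi} to $T$ and to $T^R$, we
obtain the following.

\begin{theorem} \label{thm:reverse}
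Let the $\BWT$ of a text $T[1..n]$, with $\sigma$ distinct symbols, have $r$ runs
under some admissible order. Then the transforms of $T$ and of $T^R$, under any
admissible orders, have $O(r\log(\sigma n/r))=O(r\log n)$ runs.
\end{theorem}

\section{Editing the Text} \label{sec:edit}

In this section we bound the runs of a text $T'$ that is a concatenation of $k$
{\em pieces}, each of which is a factor of $T$ or a single symbol. One
substitution, insertion or deletion gives $k\le3$. The deletion, duplication or
displacement of a block also gives $k=O(1)$, and so does rotating $S$ in
$T=S\$$.

We build a labeling of $T'$ from the labeling $\lab$ of $T$.
Lemma~\ref{lem:repair} shows that the extra cost is bounded by the number of
certain {\em bad} strings, and Lemma~\ref{lem:bad} counts them. Throughout the
section, $\occ$, $\lab$, heads, exits and special factors all refer to $T$.

We assume that $T'$ is not a rotation of $T$, since Theorem~\ref{thm:chi} covers
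that case. Then no $T'_i$ equals any $T_j$. Call a string {\em old} if it is a
factor of $T$, and {\em new} otherwise. For each position $i$ of $T'$, let $N_i$
be the shortest new prefix of $T'_i$. Let $W_i$ be $N_i$ without its last symbol,
that is, the longest old prefix of $T'_i$, and let $c_i=T'[i-1]$.

\begin{definition}
A position $i$ of $T'$ is {\em bad} if $c_i\ne\lab(W_i)$. A string is {\em bad}
if it equals $N_i$ for some bad position $i$.
\end{definition}

\begin{lemma} \label{lem:repair}
If there are $B$ bad strings, then $T'$ has a labeling of cost
$O(\Lambda)+(2k+1)B$.
\end{lemma}
\begin{proof}
The old factors of $T'$ keep their labels, so the edges between them cost
$O(\Lambda)$. The new factors of $T'$ form disjoint subtrees of its trie, rooted
at the distinct strings $N_i$. Let $N$ be one of these roots and $W$ its parent.
The occurrences of $N$ in $T'$ are exactly the positions $i$ with $N_i=N$.

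If $N$ is not bad, then all its occurrences are preceded by $\lab(W)$. We give
that label to the whole subtree, at no cost.

If $N$ is bad, let $e=N[\per(N)]$. In the subtree of $N$, each factor that occurs
only once in $T'$ is labeled with the symbol preceding that occurrence. All the
other factors are labeled $e$. The label may change at the edge from $W$ to $N$.
Apart from that, it changes at most once for each occurrence of $N$ that is not
preceded by $e$.

It remains to show that at most two such occurrences start in each piece. This
is clear for a single symbol. Let the piece be an old string $T'[s..p]$. Since
$N$ is new, every occurrence of $N$ that starts in the piece covers position $p$.
These are then all the occurrences of $N$ in a window of length less than
$2|N|$. If there are three or more, all but the first are preceded by $e$, by
Lemma~\ref{lem:period}.
\qed
\end{proof}

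\begin{lemma} \label{lem:bad}
There are $O(k\Lambda)$ bad strings.
\end{lemma}
\begin{proof}
Call {\em marks} the heads and the lower endpoints of the exits. There are
$O(\Lambda)$ marks, by Lemmas~\ref{lem:heads} and \ref{lem:exits}. Going down the
trie of $T$, the label changes only when we arrive at a mark.

The first positions of the pieces yield at most $k$ bad strings. Now fix an old
piece $T'[s..p]$. We show that the bad positions $i$ with $s<i\le p$ yield
$O(\Lambda)$ distinct strings $N_i$. Let $U_i=T'[i..p]$. This string is old, so it
is a prefix of $W_i$. The string $U_{i-1}=c_iU_i$ is old as well.

If $c_i\ne\lab(U_i)$, then $\occ(U_{i-1})<\frac34\occ(U_i)$ by
Lemma~\ref{lem:light}. Since $1\le\occ(U_s)\le\cdots\le\occ(U_p)\le n$, this
happens for at most $\log_{4/3}n=O(\Lambda)$ positions $i$.

For each remaining bad position, we have $\lab(U_i)=c_i\ne\lab(W_i)$. Let $Y_i$
be the longest prefix of $W_i$ that is a mark; it exists because $\varepsilon$ is
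a head. The label is constant on the path from $Y_i$ to $W_i$, so $Y_i$ is longer
than $U_i$. It is enough to prove that, for each mark $Y$, these positions with
$Y_i=Y$ yield at most four distinct strings $N_i$.

Let $j_1<\cdots<j_m$ be all the positions in $[s..p]$ where an occurrence of $Y$
in $T'$ starts and covers $p$. The positions we are counting are among them, so
we may assume $m\ge5$. By Lemma~\ref{lem:period}, they form an arithmetic
progression with difference $q=\per(Y)$. Let $Z$ be the infinite string with
period $q$ that starts with $Y$, and let $c=Y[q]$. Let $Y'$ and $Y''$ be the
prefixes of $Z$ of lengths $|Y|+q$ and $|Y|+2q$. Note that $Y'$ ends with $cY$,
and that $Y''$ ends with $cY'$.

Consider one of the positions being counted, $i=j_h$, with $1<h<m-1$. Then
$c_i=c$, and $Y''$ occurs at $i$ in $T'$. We claim that $Y''$ is new. Suppose it
is old. Then it is a prefix of $W_i$, and so
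$$\lab(Y) ~=~ \lab(Y') ~=~ \lab(W_i) ~\ne~ c.$$
On the other hand, $cY'$ is old, being a suffix of $Y''$. Hence $Y'$ is
left-special, for otherwise its label would be $c$. Its prefix $Y$ is then a
left-special mark, that is, a head. No longer prefix of $W_i$ is a mark, so $Y$ is
the head of $Y'$. By (\ref{eq:head}),
$$\tfrac23\,\occ(Y) ~<~ \occ(Y') ~\le~ \occ(cY) ~\le~ \tfrac12\,\occ(Y),$$
a contradiction.

Since $Y''$ is new, $N_i$ is the shortest new prefix of $Z$. This string does not
depend on $h$. The positions $j_1$, $j_{m-1}$ and $j_m$ add at most three more.
\qed
\end{proof}

Lemmas~\ref{lem:labeling}, \ref{lem:repair} and \ref{lem:bad} show that the
$\BWT$ of $T'$ has $O(k^2\Lambda)$ runs. We have thus proved the following.

\begin{theorem} \label{thm:edit}
Let the $\BWT$ of a text $T[1..n]$, with $\sigma$ distinct symbols, have $r$ runs.
Let the text $T'$ be a concatenation of $k$ strings, each a factor of $T$ or a
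single symbol. Then, under every admissible order, the $\BWT$ of $T'$ has
$O(k^2\,r\log(\sigma n/r))$ runs. In particular, one edit multiplies $r$ by
$O(\log n)$.
\end{theorem}

\section{Matching Lower Bounds} \label{sec:lower}

In this section we show that the logarithmic factor cannot be removed. All the
texts end with a terminator, and all the orders are lexicographic.
Lemma~\ref{lem:fib} treats texts with very few runs. It is a version, with
terminator, of the examples of Giuliani et al.\ \cite{GILPST21,GILRSU23}.
Lemma~\ref{lem:bits} treats texts with many runs, a regime also studied by Bannai
et al.\ \cite{BFGINPU26}. It relies on the bit-reversal permutation, a familiar
source of alternations \cite{Wil89,SF26}. Theorem~\ref{thm:lower} combines the
two.

\subsection{Lower Bounds for All Values of $r$}

\begin{lemma} \label{lem:fib}
For every $k\ge2$ there is a text over $\{\$,a,b\}$, of length $O(2^k)$, with at
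most $4$ runs, such that each of the following operations leaves at least $k-1$
runs: reversing it, exchanging the order of $a$ and $b$, and substituting one
suitable symbol.
\end{lemma}
\begin{proof}
Let $x_1x_2x_3\cdots=abab\cdots$ and $P_1=\varepsilon$. Let $P_{j+1}$ be the
shortest palindrome that starts with $P_jx_j$. Then $|P_{j+1}|\le2|P_j|+1$, so
$|P_k|<2^k$. We use two known facts. The string $C=aP_kb$ is a Christoffel word,
and is thus smaller than all its other rotations \cite{BdL97}. The $\BWT$ of the
rotations of a Christoffel word has the form $b^ua^v$ \cite{MRS03}. By the first
fact, the suffixes of $C$ are ordered as the corresponding rotations. So the
$\BWT$ of $T=C\$$ is $b\,\$\,b^{u-1}a^v$.

Now take any text of the form $yP_ka\$$, where $y\in\{a,b\}$. For $j<k$, the
string $P_jx_j$ is a prefix of $P_k$. Since $P_j$ and $P_k$ are palindromes,
$x_jP_j$ is a suffix of $P_k$. Hence $S_j=P_ja\$$ is a suffix of the text, and it
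is preceded by $x_j$. If $j<j'<k$, then $S_{j'}$ starts with $P_jx_j$ followed by
a symbol other than $\$$. Thus $S_j<S_{j'}$, whether $x_j$ is $a$ or $b$. The
$\BWT$ then contains $x_1\cdots x_{k-1}$ as a subsequence, and so it has at least
$k-1$ runs.

The case $y=b$ is the reverse of $T$, and the case $y=a$ differs from $T$ in one
symbol. Under the order $\$<b<a$, the same argument applies to the suffixes
$P_jb\$$ of $T$ itself.
\qed
\end{proof}

\begin{lemma} \label{lem:bits}
For every $k\ge2$ there is a text of length $O(k2^k)$ with $O(2^k)$ runs, such
that reversing it or suitably reordering its alphabet leaves $\Omega(k2^k)$
runs.
\end{lemma}
\begin{proof}
For $0\le t<2^k$, let $w_t$ be the $k$ bits of $t$, starting from the least
significant one. We use the alphabet $\$<\#_0<\#_1<\cdots<\#_{2^k-1}<0<1$. The
text is the concatenation of the blocks $\#_tw_t\#_t$, followed by $\$$.

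Only $O(2^k)$ rows start with a symbol that is not a bit. Every other row starts
with $u\#_t$, where $u$ is a nonempty suffix of $w_t$. The rows with the same $u$
are consecutive, and sorted by $t$. If $|u|=k$ there is one such row. Otherwise
$u$ fixes the $|u|$ highest bits of $t$, and the $\BWT$ symbol is the highest of
the remaining bits, so these rows form two runs. There are fewer than $2^{k+1}$
strings $u$, and hence $O(2^k)$ runs.

In the reversed text, consider the rows that start with $u^R\#_t$, where $u$ is a
fixed prefix of $w_t$ with $0<|u|<k$. They are again consecutive and sorted by
$t$. Now $u$ fixes the $|u|$ lowest bits of $t$, and the $\BWT$ symbol is the
lowest of the remaining bits. It therefore alternates along these $2^{k-|u|}$
rows, which contain at least $2^{k-|u|-1}$ run borders. Summing over $u$ gives
at least $(k-1)2^{k-1}$ borders.

The same alternation appears in the original text if we order the symbols $\#_t$
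by the lexicographic order of the strings $w_t$.
\qed
\end{proof}

\begin{theorem} \label{thm:lower}
For all $4\le\rho\le n$, consider the texts of length $O(n)$ with $O(\rho)$ runs,
over arbitrary alphabets. The maximum number of runs of their reverses is
$\Theta(\min(n,\rho\log n))$. So is their maximum number of runs under another
order of the alphabet.
\end{theorem}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:reverse}. For the lower bound, we
concatenate copies of one of the above texts, written over disjoint intervals of
the alphabet. Each copy has its own terminator, smaller than all the
non-terminators. The rows that start with a non-terminator of one copy are then
consecutive, and are ordered as in that copy alone. The same holds after
reversal, since each reversed copy is again followed by a terminator. So the runs
of the copies add up, with an error of $O(1)$ per copy.

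If $\rho\le\sqrt n$, we take $\rho$ copies of the text of Lemma~\ref{lem:fib},
with $k=\lceil\log(n/\rho)\rceil+1$. This gives $\Omega(\rho\log n)$ runs.
Otherwise, we take $\lfloor\rho/2^k\rfloor$ copies of the text of
Lemma~\ref{lem:bits}, with $k=\max(2,\lfloor\min(\log\rho,n/\rho)\rfloor)$. This
gives $\Omega(\rho k)=\Omega(\min(n,\rho\log n))$ runs. In both cases the text has
length $O(n)$ and $O(\rho)$ runs before the operation.
\qed
\end{proof}

\subsection{The Resulting Relations}

By Theorems~\ref{thm:reverse} and \ref{thm:edit} and Lemma~\ref{lem:fib}, the
worst-case factor by which $r$ grows is $\Theta(\log n)$ for reversal, for
reordering, and for one edit. The lower bound already holds for binary strings
with a terminator. Further, all the transforms of $T$ and $T^R$ under admissible
orders have between $\chi/2$ and $O(\chi\log n)$ runs. Indeed, let $r^*$ be the
least number of runs among the transforms of $T$. Lemma~\ref{lem:toehold} gives
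the lower end, and Theorem~\ref{thm:chi} gives the upper end for $T$. For $T^R$,
the proof of Lemma~\ref{lem:leaves} gives $\chi(T^R)=O(\chi)$, which we can see
as follows.

Call $cW$ a supermaximal {\em left} extension of $T$ if its reverse is a
supermaximal right extension of $T^R$. Then $W$ is left-special, and each $a$ that
follows $cW$ is such that $Wa$ is preceded only by $c$. So $W$ is right-special,
and $c$ yields its own child of $W$ in the tree of Lemma~\ref{lem:leaves}: either
$cW$ or a leaf $\langle W,a\rangle$. Any other symbol $d$ that precedes $W$ shows
that $W$ has a further child. To find it, take a factor $dWb$. Either some $d'W$
with $d'Wb$ a factor is right-special, and then $d'\ne c$, or $Wb$ is
supermaximal. Thus the supermaximal left extensions map to distinct children of
nodes with two or more children. There are fewer than $2\chi$ such children, and
hence $\chi(T^R)<2\chi$. The reverse of the text of Lemma~\ref{lem:fib} has
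$\chi\le8$ and $\Omega(\log n)$ runs, so the bound $O(\chi\log n)$ is tight.

Two consequences concern indexing. First, every ordering of the alphabet yields
$O(r^*\log n)$ runs. It is thus an $O(\log n)$-approximation for the run
minimization problem of Bentley et al.\ \cite{BGT20}, for which the factor was
$O(\log^2 n)$. Second, the bidirectional $r$-index \cite{ANS22}, of size
$O(r(T)+r(T^R))$, takes $O(r\log(\sigma n/r))$ words. On constant alphabets this
is $O(r\log(2n/r))$, the space in which Gagie et al.\ \cite{GNP17} support
extraction and suffix tree navigation. Lemma~\ref{lem:bits} shows that the
dependence on $\sigma$ cannot be dropped in general, since there
$\log(n/r)=O(\log\log n)$.

We have not tried to optimize the dependence on $k$ in Theorem~\ref{thm:edit}. We
also leave open whether its bound for one edit, and the bound of
Theorem~\ref{thm:reverse} on constant alphabets, are tight for every value of
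$r$.

\end{document}
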